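\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\tX}{{\tilde{X}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
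\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Homological Bondal--Orlov localization]{A short proof of the homological Bondal--Orlov localization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon \tX \to X$ be a proper morphism of varieties in characteristic zero, with $\tX$ smooth and $\bR\pi_*\cO_\tX = \cO_X$. Mauri and Shinder proved that the image of $\bR\pi_*$ generates $\Db(X)$ under shifts and cones. We give a shorter proof, which embeds a thickening of one fiber at a time into a projective space. It does not modify $\tX$ and needs no mixed Hodge theory. It does not use the smoothness of $\tX$ either, and applies to projective morphisms of arbitrary Noetherian $\QQ$-schemes.
\end{abstract}

\maketitle

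\section{Introduction}

The derived category of a singular variety $X$ is often studied through a resolution $\pi\colon \tX \to X$. One describes $\Db(\tX)$, for instance by the semiorthogonal decompositions attached to blow-ups and flips, and then tries to push the description down to $X$. Bondal and Orlov predicted that all of $\Db(X)$ can be recovered in this way when $X$ has rational singularities, that is, when $\bR\pi_*\cO_\tX = \cO_X$.

\begin{conjecture}[{\cite[Section 5]{BO02}, \cite[Conjecture 1.9]{Ef20}}]\label{conj:BO}
If $X$ is a variety with rational singularities in characteristic zero, then every resolution $\pi\colon \tX \to X$ induces an equivalence
\[
\overline{\bR\pi_*}\colon \Db(\tX)/\Ker(\bR\pi_*) \to \Db(X).
\]
\end{conjecture}

The known cases include quotient singularities \cite{PS21}, cones over projectively normal smooth Fano varieties \cite{Ef20}, and resolutions with fibers of dimension at most one \cite{BKS18}. Recently Shen and Sun \cite{SS26} settled the case of fibers of dimension at most two, and Lank \cite{La26} used the Minimal Model Program to settle singularities of klt type.

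For arbitrary rational singularities, Mauri and Shinder \cite[Theorem 1.2]{MS23} proved the homological form of the conjecture: the image of $\bR\pi_*$ \emph{generates} $\Db(X)$. Throughout, generation allows shifts and cones, but not passage to direct summands. The purpose of this note is to give a simpler proof of their theorem. The proof yields a more general statement.

\begin{theorem}\label{thm:main}
Let $\pi\colon \tX \to X$ be a projective morphism of Noetherian $\QQ$-schemes such that $\bR\pi_*\cO_\tX = \cO_X$. Then $\Db(X)$ is generated by $\bR\pi_*(\Db(\tX))$. Consequently the pushforward $\rG_0(\tX) \to \rG_0(X)$ on Grothendieck groups of coherent sheaves is onto.
\end{theorem}

The theorem of \cite{MS23} is the case of a proper, hence projective, morphism of quasi-projective varieties with $\tX$ smooth.\footnote{Quasi-projectivity is a standing convention in \cite{MS23}. Theorem~\ref{thm:main} also gives their statement without it. By Chow's lemma and resolution there is a projective birational morphism $\tau\colon \tX' \to \tX$ of smooth varieties with $\pi\tau$ projective. Then $\bR\tau_*\cO_{\tX'} = \cO_\tX$, and the theorem applies to $\pi\tau$.}

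The projection formula lifts every perfect complex $\cF$ to $\bL\pi^*\cF \in \Db(\tX)$, so the difficulty lies with objects such as the structure sheaf of a singular point. In \cite{MS23} these are lifted using the reduced fibers of $\pi$. First $\tX$ is blown up, following W{\l}odarczyk \cite{Wl16}, until all reduced fibers have simple normal crossings. Generic flatness and base change reduce the study of their cohomology to closed points. There an argument of Steenbrink \cite{St83} applies. It combines relative GAGA, a Stein neighbourhood whose preimage has the homotopy type of the fiber, and Deligne's mixed Hodge structure.

We avoid these steps by observing that the geometry of $\tX$ around a fiber $F$ can be discarded. It is enough to map to $F$ \emph{some} projective scheme $E$ whose structure sheaf has the cohomology of a point (Proposition~\ref{prop:generation}). By the theorem on formal functions, only the constants in $\rH^*(F,\cO)$ extend to a sufficiently large thickening of $F$. We embed this thickening into $\PP^N$ (Lemma~\ref{lem:thickening}), and from then on $\pi$ plays no role. The scheme $E$ is the reduced preimage of $F$ in a log resolution of $(\PP^N,F)$. As the new ambient space is smooth and compact, the acyclicity of $E$ can be read off from one diagram, using only the classical Hodge theorem.

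Several ingredients come from earlier work. The induction on supports is that of \cite[Section 2]{MS23}. The comparison of constant and coherent cohomology is also at the heart of \cite{St83, MS23}, and its application to nilpotent thickenings goes back to Du Bois and Jarraud \cite{DJ74}. Lemma~\ref{lem:Hodge} is a well-known consequence of Deligne's theory \cite{De74}; we prove it directly, with a double complex of forms as in \cite[\S4]{GS75}. The comparison of an ideal sheaf on $\PP^N$ with $\cO(-E)$ is due to Esnault \cite{Es90}; see also \cite[Introduction]{BBE07}. Finally, by a theorem of Schwede \cite{Sc07}, the pushforward of $\cO_E$ is the zeroth Du Bois complex of $F_{\mathrm{red}}$. This motivates the choice of $E$, although we do not use it.

As in \cite[Corollary 1.3]{MS23}, it follows that one half of Conjecture~\ref{conj:BO} implies the other, now with no condition on the singularities of $\tX$.

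\begin{corollary}\label{cor:full}
Let $\pi$ be as in Theorem~\ref{thm:main}. If the functor $\overline{\bR\pi_*}$ is full, it is essentially surjective.
\end{corollary}

\subsection*{Notation and conventions}
All schemes are Noetherian, and $\Db(X)$ is the bounded derived category of coherent sheaves. Points $x \in X$ need not be closed, and $\pi^{-1}(x)$ is the scheme-theoretic fiber, over the residue field $\kk(x)$. Projectivity of a morphism is only needed locally on the target.

\section{$\cO$-acyclic points and generation of $\Db(X)$}

A fiber of $\pi$ may have no rational point. The following substitute is enough for our purposes.

\begin{definition}\label{def:point}
Let $F$ be a proper scheme over a field $\kk$. An {\sf $\cO$-acyclic point} of $F$ is a $\kk$-morphism $E \to F$, where $E$ is a reduced projective $\kk$-scheme with $\rH^0(E,\cO) = \kk$ and $\rH^{>0}(E,\cO) = 0$.
\end{definition}

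Here $E$ may be reducible, and its dimension may exceed that of $F$.

\begin{proposition}\label{prop:points}
Let $\pi$ be as in Theorem~\ref{thm:main}. For every $x \in X$, the $\kk(x)$-scheme $\pi^{-1}(x)$ has an $\cO$-acyclic point.
\end{proposition}

We need two lemmas. The first extracts all that we use from the condition $\bR\pi_*\cO_\tX = \cO_X$.

\begin{lemma}\label{lem:thickening}
Let $\pi$ be as in Theorem~\ref{thm:main}, let $x \in X$, and put $\kk = \kk(x)$ and $F = \pi^{-1}(x)$. There is a closed embedding $F \subsetneq \PP^N_\kk$, with ideal sheaf $\cI$, and a coherent ideal $\cI' \subset \cI$ with the same zero set, such that the map
\begin{equation}\label{eq:zero}
\rH^*(\PP^N, \cI') \to \rH^*(\PP^N, \cI)
\end{equation}
is zero.
\end{lemma}

\begin{proof}
Let $F_n = \tX \times_X \Spec(\cO_{X,x}/\fm_x^n)$, so that $F_1 = F$. The theorem on formal functions \cite[Theorem III.11.1]{Ha77} gives
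\[
\varprojlim_n \rH^0(F_n,\cO) = \widehat{\cO}_{X,x},
\qquad
\varprojlim_n \rH^{i}(F_n,\cO) = 0 \quad (i>0).
\]
In particular $F$ is nonempty. The modules $\rH^*(F_n,\cO)$ have finite length, so they satisfy the Mittag-Leffler condition. Hence for large $n$ the image of $\rH^*(F_n,\cO)$ in $\rH^*(F,\cO)$ equals the image of the limit, which is the space of constants $\kk \subset \rH^0(F,\cO)$. Fix such an $n$.

The Artinian local $\QQ$-algebra $\cO_{X,x}/\fm_x^n$ contains a field mapping isomorphically onto $\kk$ \cite[Theorem 28.3]{Ma86}, and is finite over it. Thus $F_n$ is a projective $\kk$-scheme, and $F$ is a closed $\kk$-subscheme with the same underlying set. Choose an embedding $F_n \subsetneq \PP^N_\kk$, and let $\cI' \subset \cI$ be the ideals of $F_n$ and $F$. For every nonempty closed subscheme $S \subset \PP^N$ we have, compatibly with inclusions,
\[
\rH^0(\PP^N,\cI_S) = 0,
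\qquad
\rH^{i+1}(\PP^N,\cI_S) = \Coker\bigl(\rH^i(\PP^N,\cO) \to \rH^i(S,\cO)\bigr) \quad (i \ge 0).
\]
So \eqref{eq:zero} is zero by the choice of $n$.
\end{proof}

The second lemma is stated in the analytic topology. It uses the Hodge theorem in the following form \cite[Chapter 0, \S7]{GH78}: on a complex projective manifold $M$, the conjugates of global holomorphic $q$-forms are $d$-closed, and they map isomorphically onto the Dolbeault cohomology group $\rH^q(M,\cO)$.

\begin{lemma}\label{lem:Hodge}
Let $E$ be a reduced simple normal crossing divisor on a complex projective manifold $P$, and let $j\colon P \setminus E \to P$ be the inclusion. Then the map $\rH^*(P, j_!\CC) \to \rH^*(P,\cO(-E))$ induced by $j_!\CC \subset \cO(-E)$ is surjective.
\end{lemma}

\begin{proof}
Let $E^p$ be the disjoint union of the $p$-fold intersections of distinct components of $E$, with $E^0 = P$. Each $E^p$ is smooth and projective. Alternating sums of restrictions give the usual Mayer--Vietoris resolutions on $P$, the first contained in the second:
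\begin{gather*}
0 \to j_!\CC \to \CC_{E^0} \to \CC_{E^1} \to \CC_{E^2} \to \cdots, \\
0 \to \cO(-E) \to \cO_{E^0} \to \cO_{E^1} \to \cO_{E^2} \to \cdots.
\end{gather*}
Resolve $\CC_{E^p}$ by the de Rham complex and $\cO_{E^p}$ by the Dolbeault complex. The map in the statement is then induced on total cohomology by the morphism of double complexes $A \to D$, where $A^{p,q}$ is the space of smooth complex $q$-forms on $E^p$, $D^{p,q}$ is the space of those of type $(0,q)$, and a form is sent to its $(0,q)$-part.

Let $B^{p,q} \subset A^{p,q}$ consist of the conjugates of holomorphic $q$-forms. Such forms are closed and are preserved by restriction, so $B$ is a double subcomplex of $A$. By the Hodge theorem $B^{p,\bullet} \to D^{p,\bullet}$ is a quasi-isomorphism for every $p$. The double complexes are bounded, so the composite $B \to A \to D$ is bijective on total cohomology. Hence $A \to D$ is surjective on total cohomology.
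\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
Take $F \subsetneq \PP^N_\kk$ and $\cI' \subset \cI$ from Lemma~\ref{lem:thickening}, and put $U = \PP^N \setminus F$. By Hironaka's theorem \cite[Theorem 3.35]{Ko07} there is a composition $\sigma\colon P \to \PP^N$ of blow-ups with smooth centers, which is an isomorphism over $U$, such that $E = \sigma^{-1}(F)_{\mathrm{red}}$ is a simple normal crossing divisor. We claim that $E \to F$ is an $\cO$-acyclic point. Such blow-ups preserve the cohomology of the structure sheaf, so $\rH^*(P,\cO) = \kk$, and it suffices to show that
\begin{equation}\label{eq:vanishing}
\rH^*(P,\cO(-E)) = 0.
\end{equation}

We deduce this from the vanishing of the map \eqref{eq:zero} alone. The ideals $\cI' \subset \cI$, the morphism $\sigma$ and the components of $E$ are defined over a finitely generated subfield of $\kk$, which embeds into $\CC$. Since coherent cohomology commutes with field extensions, we may assume $\kk = \CC$. By Serre's GAGA theorem \cite{Se56} we may compute it in the analytic topology.

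Let $i\colon U \to \PP^N$ and $j\colon U \to P$ be the inclusions. As $\cI'|_U = \cO_U$, we have $i_!\CC \subset \cI' \subset \cI$. Pullback of functions along $\sigma$ sends $i_!\CC$ to $j_!\CC$ and $\cI$ to $\cO(-E)$, so there is a commutative diagram
\[
\xymatrix{
\rH^*(\PP^N, i_!\CC) \ar[r] \ar[d]_{\sigma^*}^{\simeq} & \rH^*(\PP^N,\cI') \ar[r]^-{0} & \rH^*(\PP^N,\cI) \ar[d]^{\sigma^*} \\
\rH^*(P, j_!\CC) \ar@{->>}[rr] & & \rH^*(P,\cO(-E)).
}
\]
The left arrow is the identity of the compactly supported cohomology $\rH^*_c(U,\CC)$, because $\PP^N$ and $P$ are both compactifications of $U$. Therefore the bottom arrow is zero. It is also surjective by Lemma~\ref{lem:Hodge}, which proves \eqref{eq:vanishing}.
\end{proof}

It remains to pass from fibers to derived categories. This step works in any characteristic.

\begin{proposition}\label{prop:generation}
Let $\pi\colon \tX \to X$ be a proper morphism all of whose fibers have an $\cO$-acyclic point. Then $\Db(X)$ is generated by $\bR\pi_*(\Db(\tX))$.
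\end{proposition}

\begin{proof}
Let $\cT \subset \Db(X)$ be the subcategory it generates. We show by Noetherian induction on a closed subset $Z \subset X$ that $\cT$ contains every complex supported on $Z$. Assume this for all proper closed subsets of $Z$.

A bounded complex is generated by its cohomology sheaves. A coherent sheaf supported on $Z$ has a finite filtration whose quotients are nonzero ideals $\cJ \subset \cO_{Z'}$ on integral closed subschemes $Z' \subset Z$ \cite[Tag 01YF]{Stacks}. By induction $\cO_{Z'}/\cJ \in \cT$, and also $\cO_{Z'} \in \cT$ if $Z' \neq Z$. So we may assume that $Z$ is integral, and need only prove $\cO_Z \in \cT$.

Let $x$ be the generic point of $Z$, and let $E \to F = \pi^{-1}(x)$ be an $\cO$-acyclic point. Together with an embedding $E \subset \PP^M_{\kk(x)}$, it makes $E$ a closed subscheme of $\PP^M_F$, the fiber of $\PP^M_\tX \to X$ over $x$. Let $W$ be the closure of $E$ in $\PP^M_\tX$, with its reduced structure. The map $W \to X$ factors through a proper morphism $g\colon W \to Z$. The generic fiber of $g$ is reduced and has the same points as $E$, so it equals $E$. Hence the stalk at $x$ of
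\[
\cO_Z \to \bR g_*\cO_W
\]
is the isomorphism $\kk(x) \to \bR\Gamma(E,\cO)$. The cone of this map is thus supported on a proper closed subset of $Z$, and lies in $\cT$. Moreover $\bR g_*\cO_W$, viewed on $X$, equals $\bR\pi_*(\bR q_*\cO_W)$ for the proper projection $q\colon W \to \tX$, so it lies in $\cT$ too. Therefore $\cO_Z \in \cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Generation follows from Propositions~\ref{prop:points} and~\ref{prop:generation}. The classes of a generating set of objects span the Grothendieck group of $\Db(X)$, which is $\rG_0(X)$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
The essential image of a full exact functor is stable under shifts and cones. By Theorem~\ref{thm:main} it is therefore all of $\Db(X)$.
\end{proof}

\section{Examples and a counterexample}

The cones considered in \cite[Section 3]{MS23} illustrate Definition~\ref{def:point}.

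\begin{example}\label{ex:cones}
Let $C \subset \PP^2_\kk$ be a smooth curve with $C(\kk) = \emptyset$, let $X$ be its affine cone, and let $\pi\colon \tX \to X$ be the blow-up of the vertex. The fiber over the vertex is $C$.

(1) If $C$ is a conic, then $\bR\pi_*\cO_\tX = \cO_X$, and the identity of $C$ is an $\cO$-acyclic point. So one cannot ask for rational points in Proposition~\ref{prop:points}.

(2) If $C$ is a cubic, every divisor on $C$ has degree divisible by $3$. Otherwise there would be one of degree $1$, and Riemann--Roch would give a rational point. As $\chi(\cO_C) = 0$, all Euler characteristics on $\Db(C)$ are multiples of $3$. Hence $C$ has no $\cO$-acyclic point $E \to C$, for the pushforward of $\cO_E$ would have Euler characteristic $1$. In this case $\rG_0(\tX) \to \rG_0(X)$ is not onto \cite[Example 3.1]{MS23}.

Part (2) also shows that Theorem~\ref{thm:main} does not reduce to the smooth case by resolving the source. The identity of $X$ satisfies both its hypothesis and its conclusion, while the resolution $\pi$ satisfies neither.
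\end{example}

We derived Proposition~\ref{prop:points} from the conclusion of Lemma~\ref{lem:thickening} alone. This implication fails in positive characteristic, even for smooth $F$, so our argument needs some input special to characteristic zero besides resolution.

\begin{example}\label{ex:char2}
Let $\kk = \mathbb{F}_2(s,t)$, and let $C$ be the smooth cubic $x^3 + sy^3 + tz^3 = 0$. It has no rational point: for $x,y,z \in \mathbb{F}_2[s,t]$, the leading monomials of the nonzero terms have distinct exponents modulo $3$. By the argument of Example~\ref{ex:cones}(2), $C$ has no $\cO$-acyclic point, and so neither has $F = C \times \PP^1$.

Embed $F$ into $\PP^5$ by the Segre map. Let $\phi\colon \PP^5 \to \PP^5$ be the $\kk$-morphism that squares the coordinates. It restricts to the relative Frobenius $F \to F^{(2)}$, and $F' = \phi^{-1}(F^{(2)})$ is a thickening of $F$. The sheaf $\phi_*\cO_{\PP^5}$ is the direct sum of $\cO$ and of line bundles $\cO(-a)$ with $a>0$. By the K\"unneth formula, the restrictions of the latter to $F^{(2)}$ have no $\rH^0$ or $\rH^1$. Thus
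\[
\phi^*\colon \rH^i(F^{(2)},\cO) \to \rH^i(F',\cO)
\]
is bijective for $i \le 1$. In particular $\rH^0(F',\cO) = \kk$, and the restriction $\rH^1(F',\cO) \to \rH^1(F,\cO)$ is identified with the Frobenius map $\rH^1(C^{(2)},\cO) \to \rH^1(C,\cO)$. This map is zero, because the equation of $C$ has no term in $xyz$ \cite[Proposition IV.4.21]{Ha77}. Finally $\rH^2(F,\cO) = 0$.

So only the constants in $\rH^*(F,\cO)$ extend to $F'$, and the ideals of $F'$ and $F$ satisfy the conclusion of Lemma~\ref{lem:thickening}, although $F$ has no $\cO$-acyclic point.
\end{example}

We do not claim that this $F$ is a fiber of a morphism with $\bR\pi_*\cO_\tX = \cO_X$, so the example does not decide whether Theorem~\ref{thm:main} holds in positive characteristic.

\end{document}
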